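\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,times,hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\title{A Short Proof of the Tight Bounds for Online Graph Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online graph partitioning, $\ell k$ vertices start out spread evenly over
$\ell$ servers, and edges arrive one at a time. An online algorithm must keep
each connected component on a single server, may load a server with up to
$(1+\eps)k$ vertices, and pays for every vertex it moves. Henzinger, Neumann,
R\"acke and Schmid (SODA'21) proved that the optimal competitive ratio is
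$\Theta(\log\ell+\log k)$ for randomized algorithms and $\Theta(\ell\log k)$ for
deterministic ones.

We give a short proof of these results. Both upper bounds come from one
polynomial-time algorithm. It gives each server a weight and repacks large
components only on a set of servers of minimum weight. In the randomized version
the weights start at random values, and this minimum weight serves as a potential
function. The proof needs no reduction to paging and no estimate of the optimum.
Its only external ingredient is the Steinitz lemma.
\end{abstract}

\section{Introduction}

Processes that communicate frequently should share a server. However, the
communication pattern of an application is often discovered only while it runs,
and migrating a process is expensive. Henzinger, Neumann and Schmid~\cite{HNS}
introduced a model of this situation, which we study in the form given
in~\cite{HNRS}. Each of $\ell$ servers initially holds $k$ vertices of a graph
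without edges. Edges then arrive online. After each arrival, the algorithm must
move vertices so that no connected component is split between servers. It is
promised that the final components can be packed with $k$ vertices per server,
and the offline optimum moves directly to the cheapest such packing. The online
algorithm may put $(1+\eps)k$ vertices on a server, for a constant $\eps>0$. Its
competitive ratio compares the numbers of vertex moves.

The main theorem of Henzinger, Neumann, R\"acke and Schmid~\cite{HNRS} is a
polynomial-time randomized algorithm with competitive ratio $O(\log\ell+\log k)$.
They also obtain the ratio $O(\ell\log k)$ deterministically and show that both
ratios are optimal. Their proof, the only one we know of, has many interacting
parts. It splits the volume of a component into a committed and an uncommitted
part, maintains an integer program through three update routines, and uses
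eviction budgets and five types of vertex charges. Randomization enters through a
marking scheme, which combines several instances of a paging algorithm by means
of a partial order on server types and a doubling estimate of the optimum.

\subsection{Our Contributions}

We give a much shorter proof of the $O(\log\ell+\log k)$ bound
(Theorem~\ref{thm:rand}), using none of the parts just listed. The algorithm runs
in polynomial time and its ratio is strict, that is, there is no additive term.
The same algorithm without its random choices has ratio $O(\ell\log k)$
(Theorem~\ref{thm:det}). The hidden constant is $(1/\eps)^{O(1/\eps^2)}$, compared
with $(1/\eps)^{O(1/\eps^4)}$ in~\cite{HNRS}. For completeness we also give short
proofs of the $O(\log k)$ bound of~\cite{HNRS} for capacity $(2+\eps)k$ and of the
matching lower bounds.

\head{Technical Novelty}
We label each component with the server from which almost all of it comes, if
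there is one. A server is either \emph{closed} or \emph{open}. A closed server
holds all components with its label, so merging them is free. All other large
components must be packed on the open servers. Small components need no plan,
because some server always has room for them. Call a set of servers
\emph{feasible} if opening it makes such a packing possible. The proof consists of
three observations, in which $\OPT$ is measured in units of $k$ moves.
\begin{enumerate}
\item The family of feasible sets only shrinks over time, and one set of
$O(\OPT)$ servers is feasible throughout.
\item For any server weights, a feasible set of minimum weight and its packing can
be restored after a merge by changing $O(1)$ servers.
\item Let the weight of a server be a random offset of size $O(\log\ell)$ plus the
amount of merging done under its label, which is $O(\log k)$. Then the expected
cost of merging on open servers is paid for by the growth of the minimum weight.
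\end{enumerate}
By the first observation, the minimum weight never decreases and never exceeds
$O(\log\ell+\log k)\cdot\OPT$. This gives the theorem.

\head{Future Directions}
It remains open whether the dependence on $1/\eps$ can be made polynomial, as asked
in~\cite{HNRS}. In our proof the only super-polynomial factor comes from
Lemma~\ref{lem:exchange}.

\subsection{Related Work}

Several of our ingredients are borrowed. From~\cite{HNRS} we take the distinction
between small and large components, the two thresholds for being nearly
monochromatic, and the idea of bounding the number of exceptional servers by the
offline cost. Our closed and open servers play the role of their ordinary and
extraordinary ones. Reconsidering the home of a component only when its size passes
a threshold is the idea of the majority voting algorithm of~\cite{HNS}.

Size rounding for scheduling goes back to Hochbaum and Shmoys~\cite{HS}, and
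Sanders, Sivadasan and Skutella~\cite{SSS} combined it with sensitivity analysis to
bound migration. Our exchange lemma applies the Steinitz lemma in the manner of
Eisenbrand and Weismantel~\cite{EW}. Bienkowski et al.~\cite{BBKRSV} proved an
unweighted statement of this kind for graph repartitioning using Graver bases. Our
random weights are an instance of following the perturbed leader, due to
Hannan~\cite{Han} and Kalai and Vempala~\cite{KV}. They replace the paging
algorithm of Blum, Burch and Kalai~\cite{BBK} used in~\cite{HNRS}.

The problem is a variant of the repartitioning problem of Avin et al.~\cite{ABLPS},
in which components may be split; see also~\cite{RW}. Without extra capacity its
deterministic ratio is $\Theta(\ell k)$~\cite{PPS}. R\"acke, Schmid and
Zabrodin~\cite{RSZ} allow a stronger offline algorithm and use the algorithm
of~\cite{HNRS} as a subroutine.

\head{Organization}
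Section~\ref{sec:prelim} defines labels. Sections~\ref{sec:framework}
and~\ref{sec:adjust} describe the algorithm, Section~\ref{sec:analysis} bounds its
cost, and Section~\ref{sec:rand} proves the main theorem. Section~\ref{sec:lower}
contains the lower bounds. Two side results are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Let $k,\ell\ge2$. Each vertex has \emph{volume} $1/k$, and $|S|$ denotes the volume
of a vertex set $S$. Loads and costs are measured in volume, so the average load is
always $1$. Let $V_s$ be the set of vertices that start on server $s$. A
\emph{piece} is a connected component of the graph revealed so far, and a
\emph{schedule} assigns the pieces to servers. The moves caused by one edge are
carried out together, and the capacity bound applies to the resulting schedule.
Randomized algorithms face an oblivious adversary.

After replacing $\eps$ by a constant fraction of itself, we may assume that
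$1/\eps\ge4$ is an integer and allow load $1+4\eps$. The $O(\cdot)$-notation hides
only absolute constants, except in competitive ratios, where it may depend on $\eps$.

Let $\OPT$ be the optimal offline cost. The optimum finally places all vertices of a
piece $p$ on one server, which we call $\pi(p)$. It has to move the vertices of
$p\setminus V_{\pi(p)}$, and we call them \emph{displaced}. The displaced vertices
have total volume at most $\OPT$. Also, $|p|\le1$ for every piece.

\head{Size Classes}
A piece is \emph{large} if $|p|\ge\eps$ and \emph{small} otherwise. Its
\emph{class} $\bar p$ is $|p|$ rounded down to a multiple of $\eps^2$ if $p$ is
large, and to a number of the form $\eps(1+\eps)^{-i}$, $i\in\mathbb N$, if $p$ is
small. In both cases
\[
\bar p\le|p|<(1+\eps)\bar p .
\]
There are $J=O(\eps^{-2}\log k)$ possible classes, of which $d\le\eps^{-2}$ are large.

\head{Merges}
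An edge inside a piece can be ignored. Any other edge \emph{merges} two
\emph{parts} $p$ and $q$ into a piece $r$. We always use these names, with
$|p|\le|q|$. Since $|r|\ge2|p|$, we have $\bar p<\bar r$. The merge is
\emph{minor} if $\bar q=\bar r$ and \emph{major} otherwise. In a minor merge
$|p|<\eps\bar q$, so $p$ is small. The \emph{mass} of a merge is the volume of the
vertices whose class changes. It is $|p|$ for a minor merge and $|r|$ for a major one.

\head{Labels}
A single vertex is its own \emph{core}. After a major merge $r$ is its own core, and
after a minor merge it inherits the core of $q$. Thus the core $C$ of a piece $x$ is
a subset of $x$ of the same class, and $|x|<(1+\eps)|C|$. The \emph{label} of $x$ is
the server $s$ with
\begin{equation}\label{eq:label}
|C\setminus V_s|\le\eps\cdot\min\{|C|,\eps\}.
\end{equation}
There is at most one such server. If there is none, the label is $\bot$. The label of
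a merge is the label of $r$. For the analysis, we call $x$ \emph{wrong} if its label
is not $\pi(x)$. In particular, pieces labeled $\bot$ are wrong.

\begin{lemma}\label{lem:labels}
Let $s$ be a server.
\begin{enumerate}[label=(\alph*)]
\item Disjoint pieces labeled $s$, taken at any times, have total volume at most
$1+3\eps$.
\item If a merge has label $s$, then each of its large parts has label $s$.
\item The displaced vertices of a wrong piece $x$ have volume at least
$\eps^2|x|/2$, and at least $\eps^2$ if $x$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A piece $x$ with label $s$ and core $C$ satisfies
$|x|\le\frac{1+\eps}{1-\eps}|C\cap V_s|\le(1+3\eps)|x\cap V_s|$, and $|V_s|=1$.

(b) In a minor merge only $q$ can be large, and it has the same core as $r$. In a
major merge $|r\setminus V_s|\le\eps^2$. The core of a large part is a large subset
of $r$, so it satisfies~\eqref{eq:label}.

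(c) The core $C$ of $x$ violates~\eqref{eq:label} for the server $\pi(x)$. The
right-hand side of~\eqref{eq:label} is at least $\eps^2|C|\ge\eps^2|x|/2$, and it
equals $\eps^2$ if $x$ is large.
\end{proof}

\begin{lemma}\label{lem:mass}
The following bounds hold over the whole input.
\begin{enumerate}[label=(\alph*)]
\item For each server $s$, the merges labeled $s$ have total mass at most $2J$.
\item The merges labeled $\bot$ have total mass at most $2J\cdot\OPT/\eps^2$.
\item The parts whose label differs from the label of their merge have total volume
at most $4J\cdot\OPT/\eps^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two pieces that ever exist are nested or disjoint, so a union of pieces is the
disjoint union of the maximal ones. By Lemma~\ref{lem:labels}(a), the union of all
pieces with class $j$ and label $s$ has volume at most $2$. By
Lemma~\ref{lem:labels}(c), the union $W_j$ of all wrong pieces of class $j$ has volume
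at most $2\,\OPT/\eps^2$. A vertex enters each class at most once, which gives~(a)
and~(b).

If a part $x$ and the piece $r$ have different labels, then they have different
classes, and one of them is wrong because $\pi(x)=\pi(r)$. So every vertex of $x$
enters or leaves a class $j$ for which it belongs to $W_j$. This happens at most
twice for each class and vertex, which gives~(c).
\end{proof}

\section{Algorithmic Framework}\label{sec:framework}

\head{Ticks and Weights}
Each label has a counter, initially $0$. A merge adds its mass to the counter of its
label. If the counter is then at least $\eps$, the merge is a \emph{tick} and the
counter is reset to $0$. Put $L=2J/\eps$. By Lemma~\ref{lem:mass}, each server is the
label of at most $L$ ticks, and $\bot$ is the label of at most $L\cdot\OPT/\eps^2$
ticks. Labels and ticks depend only on the input. The \emph{weight} of a server is
\[
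w(s)=R_s+(\text{number of ticks labeled $s$ so far}),
\]
where the \emph{offset} $R_s$ is a positive integer chosen at the start. The
deterministic and the randomized algorithm differ only in their offsets.

\head{Plans}
Let $N\in\mathbb N^d$ count the large pieces in each class, and let
$m_s\in\mathbb N^d$ count those labeled $s$. A \emph{plan} gives each server $s$ an
\emph{entry}, consisting of a status (\emph{open} or \emph{closed}) and a vector
$c_s\in\mathbb N^d$, such that
\[
c_s=m_s\ \text{ if $s$ is closed},\qquad
\sum_j j\cdot c_s(j)\le1\ \text{ if $s$ is open},\qquad
\sum_s c_s=N .
\]
Here $j$ ranges over the large classes. The \emph{weight} of a plan is the total
weight of its open servers, and a plan is \emph{optimal} if its weight is minimum.

\head{Invariants}
The algorithm maintains a schedule and a status for each server such that:
\begin{enumerate}[label=(I\arabic*)]
\item Every piece whose label is a closed server lies on that server.
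\item The statuses, together with the vectors that count the large pieces actually
lying on each server, form an optimal plan. We call it the \emph{current plan}.
\item Every load is at most $1+4\eps$.
\end{enumerate}
By (I1) and (I2), a closed server holds no large piece with another label. Initially
all servers are closed, and the invariants hold.

\head{Handling a Merge}
After updating labels and weights, the algorithm performs three steps.
\begin{description}
\item[Step I] \emph{Join.} If the label of $r$ is a closed server, move $p$ and $q$
to that server. Otherwise move $p$ to the server of $q$.
\item[Step II] \emph{Adjust.} If the merge is a tick and its label is $\bot$ or an
open server, adjust the schedule to a new optimal plan as described in
Section~\ref{sec:adjust}.
\item[Step III] \emph{Balance.} While some server has load above $1+4\eps$, take from
it a small piece whose label is not a closed server, and move that piece to a least
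loaded server.
\end{description}

\section{Adjusting Schedules}\label{sec:adjust}

\subsection{Feasible Sets}

A set $D$ of servers is \emph{feasible} if it is the set of open servers of some plan.
The \emph{pool} of $D$ consists of the large pieces with a label in $D\cup\{\bot\}$.
Thus $D$ is feasible if and only if its pool can be distributed over $D$ so that the
classes on each server sum to at most $1$.

Let $D^*$ be the set of servers on which the optimum places displaced vertices of
volume at least $\eps^2$. Then $|D^*|\le\OPT/\eps^2$, where $|D^*|$ is the number of
servers in $D^*$.

\begin{lemma}\label{lem:feasible}
(a) Every superset of $D^*$ is feasible at all times.
(b) A set that is feasible after a merge was feasible before it. Hence the weight
$\Phi$ of an optimal plan never decreases.
\end{lemma}
\begin{proof}
(a) Let $D\supseteq D^*$ and let $x$ be in its pool. If $x$ is not wrong, then $\pi(x)$
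is its label and lies in $D$. If $x$ is wrong, then $\pi(x)\in D^*$ by
Lemma~\ref{lem:labels}(c). So $\pi$ distributes the pool over $D$.

(b) If a part was in the pool of $D$, then $r$ is in the pool by
Lemma~\ref{lem:labels}(b). The classes of the large parts sum to at most $\bar r$,
because they arise by rounding down to multiples of $\eps^2$. So in a distribution of
the new pool we can replace $r$ by those parts that were in the old pool. The claim on
$\Phi$ follows since server weights never decrease.
\end{proof}

\subsection{Finding a Nearby Optimal Plan}

We use the Steinitz lemma with the bound of Grinberg and Sevast'yanov~\cite{GS}:
\emph{finitely many vectors in $[-B,B]^d$ with sum zero can be ordered so that all
partial sums lie in $[-dB,dB]^d$.} Put
\[
B=7/\eps,\qquad K=3+(2dB+1)^d=(1/\eps)^{O(1/\eps^2)} .
\]

\begin{lemma}\label{lem:exchange}
For every plan $P$ that is optimal before a merge, there is a plan $P'$ that is optimal
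after the merge and differs from $P$ on at most $K$ servers.
\end{lemma}
\begin{proof}
Among the plans that are optimal after the merge, let $P'$ differ from $P$ on the
fewest servers. Primes refer to $P'$ and to the time after the merge. Let $A$ be the set
of at most three servers that are labels of $p$, $q$ or $r$. Outside $A$, the merge
changes neither $m_s$ nor $w(s)$. Let $S$ be the set of servers outside $A$ whose
entries in $P$ and $P'$ differ, and write $v_s=c'_s-c_s$.

Suppose that $\sum_{s\in Z}v_s=0$ for a nonempty $Z\subseteq S$. Swap the entries of $P$
and $P'$ on $Z$. We again obtain a plan for the time before the merge and a plan for the
time after it, and the sum of their weights is unchanged. Neither weight can have
dropped, so both plans are still optimal. This contradicts the choice of $P'$. Hence no
such $Z$ exists.

By Lemma~\ref{lem:labels}(a), all coordinates of $c_s$ and $c'_s$ lie in $[0,2/\eps]$.
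So each $v_s$ lies in $[-B,B]^d$, and so does
\[
u=-\sum_{s\in S}v_s=N-N'+\sum_{s\in A}v_s ,
\]
whose coordinates have absolute value at most $2+6/\eps$. By the Steinitz lemma, $u$ and
the vectors $v_s$, $s\in S$, are the steps of a closed walk on the integer points of
$[-dB,dB]^d$. Deleting the step $u$ leaves a walk that visits no point twice, as a
repetition would give a set $Z$ as above. Therefore $S$ has fewer than $(2dB+1)^d$
elements.
\end{proof}

\subsection{Moving the Pieces}

Step~II tries all ways of changing at most $K$ entries of the plan that was current
before the merge, and picks the lightest resulting plan. This plan is optimal by
Lemma~\ref{lem:exchange}. Let $T$ consist of the changed servers and the servers that
held $p$ and $q$. Using the new statuses, the algorithm proceeds as follows.
\begin{enumerate}
\item Pick up all large pieces lying on servers of $T$, and all pieces whose label is a
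closed server of $T$.
\item Put the pieces of the second kind on the servers given by their labels.
\item Put the remaining pieces on open servers so that each server $s$ holds the large
pieces prescribed by its new vector $c_s$.
\end{enumerate}

\begin{lemma}\label{lem:adjust}
If the invariants held before the merge, then this adjustment is possible, restores
(I1) and (I2), and costs at most $4(K+2)$.
\end{lemma}
\begin{proof}
A server outside $T$ has the same entry as before the merge and has received no large
piece. If it is closed, it is not the label of $p$, $q$ or $r$, and none of the pieces
with its label is picked up. So after the second stage, (I1) holds, every closed server
$s$ holds exactly the large pieces counted by $c_s=m_s$, and every open server $s$ holds
at most $c_s(j)$ pieces of each large class $j$. As $\sum_sc_s=N$, the remaining pieces
fill the gaps exactly.

Step~I moved vertices only within $T$. By (I3) and Lemma~\ref{lem:labels}(a), each of the
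two kinds of pieces picked up therefore has volume at most $2$ per server of $T$.
\end{proof}

\section{Analysis}\label{sec:analysis}

This section applies to any choice of the offsets.

\begin{lemma}\label{lem:invariants}
The algorithm maintains (I1)--(I3), and the total cost of Step~III is at most the total
cost of Steps~I and~II.
\end{lemma}
\begin{proof}
We first show that (I1) and (I2) hold after Step~II. If there is an adjustment, this is
Lemma~\ref{lem:adjust}. Otherwise Step~I preserves (I1), and there are two cases for (I2).
\begin{itemize}
\item The label of the merge is a closed server $s$. By Lemma~\ref{lem:labels}(b), every
large part has label $s$ and already lies on $s$. So the only change to the current plan
is that $c_s$ and $m_s$ change together. Its weight stays the same because $s$ is closed.
\item The label is not a closed server, and the merge is not a tick. Its mass is below
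$\eps$, so either $r$ is small or the merge is minor. In the latter case $p$ is small and
$r$ has the class, label and server of $q$. So neither the current plan nor the weights
change.
\end{itemize}
In both cases we have a plan of the same weight as before, and it is optimal by
Lemma~\ref{lem:feasible}(b).

Now consider a server with load above $1+4\eps$ in Step~III. If it is open, its large
pieces have volume at most $1+\eps$, so it holds a small piece. If it is closed, the
pieces with its label have volume at most $1+3\eps$, so it holds a piece with another
label, and this piece is small. In both cases (I1) shows that the label of the piece is
not a closed server. So the required piece exists, and moving it preserves (I1) and (I2).

After such a move, the source has load above $1+3\eps$ and the target has load below
$1+\eps$. Thus the move decreases
\[
\Psi=\sum_s\max\{0,\ \mathrm{load}(s)-(1+3\eps)\}
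\]
by exactly its cost. Any other move increases $\Psi$ by at most its cost. Since $\Psi$
starts at $0$ and is nonnegative, Step~III terminates and satisfies the cost bound.
\end{proof}

Let $Y$ be the number of ticks whose label is a server that is open just before the tick.

\begin{lemma}\label{lem:cost}
The cost of the algorithm is $O(K)\cdot(Y+L\cdot\OPT/\eps^2)$.
\end{lemma}
\begin{proof}
The number of adjustments is $X\le Y+L\cdot\OPT/\eps^2$, and Step~II costs $O(KX)$ in
total. By Lemma~\ref{lem:invariants}, it remains to bound Step~I.

If the label of a merge is a closed server, only parts with a different label move. Any
other merge costs at most its mass. So by Lemma~\ref{lem:mass}(b,c), the merges labeled
by $\bot$ or by a closed server cost at most $6J\cdot\OPT/\eps^2$ together. The ticks
labeled by an open server cost at most $Y$.

To bound the remaining merges, fix a server $s$. Cut the input after every tick labeled
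$s$ and after every change of the status of $s$. Within a segment, the merges labeled $s$
that are not ticks have total mass below $\eps$. A segment in which $s$ is open begins
right after an adjustment that either opened $s$ or was caused by a tick labeled $s$.
Over all servers there are at most $(K+1)X$ such segments, so these merges cost $O(KX)$.
\end{proof}

The algorithm runs in polynomial time for constant $\eps$. Step~II examines
$\ell^{O(K)}$ candidates up to a factor depending on $\eps$, and Step~III moves each piece
at most once per merge. Appendix~\ref{app:time} removes $\eps$ from the exponent.

\begin{theorem}\label{thm:det}
For every constant $\eps>0$, a deterministic polynomial-time algorithm achieves the
competitive ratio $O(\ell\log k)$ with servers of capacity $(1+\eps)k$.
\end{theorem}
\begin{proof}
Take $R_s=1$ for all $s$. If $D^*=\emptyset$, then $\Phi=0$ throughout by
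Lemma~\ref{lem:feasible}(a), so no server is ever open and $Y=0$. Otherwise
$\OPT\ge\eps^2$ and $Y\le\ell L\le\ell L\cdot\OPT/\eps^2$. Now apply Lemma~\ref{lem:cost}.
\end{proof}

With more capacity no server needs to be opened; the proof is in Appendix~\ref{app:two}.

\begin{theorem}\label{thm:two}
For every constant $\eps>0$, a deterministic polynomial-time algorithm achieves the
competitive ratio $O(\log k)$ with servers of capacity $(2+\eps)k$.
\end{theorem}

\section{Randomized Algorithm}\label{sec:rand}

By Lemma~\ref{lem:cost}, we only have to make $Y$ small. Let $b=\lceil\log_2\ell\rceil$.
For each server $s$ independently, toss $b$ fair coins and let $R_s$ be $b+1$ minus the
number of leading heads. Then $\Pr[R_s\le i]=2^{i-1-b}$ for $1\le i\le b+1$. Hence, for
all $i\in\mathbb Z\cup\{\infty\}$,
\begin{equation}\label{eq:tail}
\Pr[R_s\le i]\le2\Pr[R_s\le i-1]+1/\ell .
\end{equation}

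\begin{lemma}\label{lem:Y}
With these offsets, $\E[Y]\le(2b+2+3L)\cdot|D^*|$.
\end{lemma}
\begin{proof}
If $D^*=\emptyset$, then $Y=0$ as before. So assume $D^*\ne\emptyset$. Recall that the
ticks and the feasible sets depend only on the input.

Fix a tick whose label is a server $s$, and condition on the offsets of all other servers.
Just before the tick, let $\alpha$ be the minimum weight of a feasible set that avoids $s$,
or $\infty$ if there is none. Let $\beta$ be the minimum weight of $D\setminus\{s\}$ over
the feasible sets $D$ containing $s$. It is finite by Lemma~\ref{lem:feasible}(a). Neither
$\alpha$ nor $\beta$ depends on $R_s$. Write $w(s)$ for the weight of $s$ before the tick.
By Lemma~\ref{lem:feasible}(b),
\[
\Phi_{\mathrm{before}}=\min\{\alpha,\ \beta+w(s)\},\qquad
\Phi_{\mathrm{after}}\ge\min\{\alpha,\ \beta+w(s)+1\}.
\]
By (I2), the server $s$ can be open only if $w(s)\le\alpha-\beta$. On the other hand,
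$\Phi$ grows by at least $1$ if $w(s)\le\alpha-\beta-1$. Since $w(s)-R_s$ is a fixed
integer, \eqref{eq:tail} gives
\[
\Pr[\text{$s$ is open before the tick}]
\le2\,\E[\Phi_{\mathrm{after}}-\Phi_{\mathrm{before}}]+1/\ell .
\]

Remove the conditioning and sum over the at most $\ell L$ ticks labeled by servers. The
potential $\Phi$ starts at $0$ and never decreases. Its final value is at most the final
weight of the feasible set $D^*$, which is at most $(b+1+L)|D^*|$. Therefore
$\E[Y]\le2(b+1+L)|D^*|+L$.
\end{proof}

\begin{theorem}\label{thm:rand}
For every constant $\eps>0$, a randomized polynomial-time algorithm achieves the
competitive ratio $O(\log\ell+\log k)$ with servers of capacity $(1+\eps)k$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:cost} and~\ref{lem:Y} and $|D^*|\le\OPT/\eps^2$, the expected cost is
$O(K\eps^{-2})\cdot(b+L)\cdot\OPT$. Here $b=O(\log\ell)$ and $L=O(\eps^{-3}\log k)$.
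\end{proof}

The hidden constant in Theorems~\ref{thm:det} and~\ref{thm:rand} is
$O(K/\eps^5)=(1/\eps)^{O(1/\eps^2)}$.

\section{Lower Bounds}\label{sec:lower}

Throughout this section $k\ge32$, and the online algorithm may use load at most $6/5$. We
follow the strategy of~\cite{HNRS}: an obstacle forces the algorithm to spread out the
vertices of some server, and the adversary then merges these vertices. The random matching
instance below is also theirs. We use a coarser obstacle, which shortens the bookkeeping.

Let $h=\lfloor\log_2(k/16)\rfloor=\Omega(\log k)$ and $g=2^h/k\le1/16$. In each $V_s$,
declare as many vertices \emph{active} as possible such that their volume is a multiple of
$g$. This volume is at least $15/16$. We say that $V_s$ is at \emph{level} $i\le h$ if its
active vertices form pieces of $2^i$ vertices each and its other vertices are isolated. To
\emph{finish} $V_s$ means to merge it into one piece.

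\head{The Obstacle}
Let $\ell\ge4$, and choose a multiple $a$ of $g$ with $3/10<a<2/5$. Merge $V_1\cup V_2$
into three \emph{blockers} of volumes $1-a$, $1-a$ and $2a$. Call $V_s$, $s\ge3$,
\emph{scattered} if no server holds more than $3/5$ of it. A finished set is not scattered.

\begin{lemma}\label{lem:obstacle}
Once the blockers exist, some $V_s$ with $s\ge3$ is always scattered. If all these sets but
one are finished, and the last one is at some level, then the input can be completed so that
all pieces have volume $1$ and $\OPT\le3$.
\end{lemma}
\begin{proof}
If no set is scattered, we have $3+(\ell-2)>\ell$ disjoint vertex sets of volume above
$3/5$, each lying on one server. Two of them share a server, which is impossible.

For the second claim, divide the pieces of the last set $V_s$ into groups of volume $a$, $a$
and $1-2a$, and merge them with the three blockers. The optimum can put the results on
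servers $1$, $2$ and $s$ and move nothing else.
\end{proof}

\subsection{Lower Bounds for Deterministic Algorithms}

\begin{theorem}
For $\eps\le1/5$ and $k\ge32$, the competitive ratio of every deterministic algorithm is
$\Omega(\ell\log k)$.
\end{theorem}
\begin{proof}
For $\ell\le3$ this follows from Theorem~\ref{thm:lbrand}. Otherwise create the blockers.
While at least two of $V_3,\dots,V_\ell$ are unfinished, pick a scattered one. If it is at
level $h$, finish it. If not, it has an even number $2t$ of active pieces. List them in the
order of their servers, and merge the $i$-th with the $(t+i)$-th for all $i\le t$. This
raises the level by one.

Each pair that lay on two different servers forces one of its two equal pieces to move. If no
server held more than $t$ of the pieces, this applies to all pairs, and the cost is at least
$15/32$. Otherwise one server held a member of every pair, and the cost is at least the
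active volume outside this server, which is at least $15/16-3/5$. So every raise costs more
than $1/3$. There are at least $(\ell-3)h$ raises, while $\OPT\le3$ by
Lemma~\ref{lem:obstacle}.
\end{proof}

\subsection{Lower Bounds for Randomized Algorithms}

\begin{theorem}\label{thm:lbrand}
For $\eps\le1/5$ and $k\ge32$, the competitive ratio of every randomized algorithm is
$\Omega(\log\ell+\log k)$.
\end{theorem}
\begin{proof}
We give two input distributions, both independent of the algorithm and with $\OPT\le3$
always. It suffices to bound the expected cost of the algorithm on each.

For $\ell\ge4$, create the blockers and finish $V_3,\dots,V_\ell$ in uniformly random order
until one set is left. When $u$ sets are unfinished, the next one is scattered with
probability at least $1/u$, and finishing it then costs at least $2/5$. The expected cost is
at least $\frac25\sum_{u=2}^{\ell-2}1/u=\Omega(\log\ell)$.

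For $\ell\ge2$, use no blockers. In each of $h$ rounds, merge the active pieces of
$V_1\cup V_2$ along a uniformly random perfect matching. They have total volume at least
$15/8$, so a server holds at most a $16/25$ fraction of them. Each piece is therefore matched
to a piece on another server with probability at least $9/25$. A round thus has expected cost
at least $\frac12\cdot\frac9{25}\cdot\frac{15}8>\frac13$, which gives $\Omega(\log k)$ in
total. The final active pieces can be divided evenly between servers $1$ and $2$, so $\OPT\le2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABLPS} C.~Avin, M.~Bienkowski, A.~Loukas, M.~Pacut, and S.~Schmid.
Dynamic balanced graph partitioning. \emph{SIAM J. Discrete Math.}, 34(3):1791--1812, 2020.
\bibitem{BBKRSV} M.~Bienkowski, M.~B\"ohm, M.~Kouteck\'y, T.~Rothvo\ss, J.~Sgall, and P.~Vesel\'y.
Improved analysis of online balanced clustering. In \emph{WAOA}, 2021. arXiv:2107.00145.
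\bibitem{BBK} A.~Blum, C.~Burch, and A.~Kalai. Finely-competitive paging. In \emph{FOCS}, 1999.
\bibitem{EW} F.~Eisenbrand and R.~Weismantel. Proximity results and faster algorithms for
integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms}, 16(1), 2020.
\bibitem{GS} V.~S. Grinberg and S.~V. Sevast'yanov. Value of the Steinitz constant.
\emph{Funct. Anal. Appl.}, 14(2):125--126, 1980.
\bibitem{Han} J.~Hannan. Approximation to Bayes risk in repeated play.
In \emph{Contributions to the Theory of Games III}, pages 97--139, 1957.
\bibitem{HNRS} M.~Henzinger, S.~Neumann, H.~R\"acke, and S.~Schmid. Tight bounds for online
graph partitioning. In \emph{SODA}, pages 2799--2818, 2021. arXiv:2011.01017.
\bibitem{HNS} M.~Henzinger, S.~Neumann, and S.~Schmid. Efficient distributed workload
(re-)embedding. In \emph{SIGMETRICS}, 2019. arXiv:1904.05474.
\bibitem{HS} D.~S. Hochbaum and D.~B. Shmoys. Using dual approximation algorithms for
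scheduling problems: theoretical and practical results. \emph{J. ACM}, 34(1):144--162, 1987.
\bibitem{KV} A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems.
\emph{J. Comput. Syst. Sci.}, 71:291--307, 2005.
\bibitem{PPS} M.~Pacut, M.~Parham, and S.~Schmid. Optimal online balanced graph partitioning.
In \emph{INFOCOM}, 2021.
\bibitem{RSZ} H.~R\"acke, S.~Schmid, and R.~Zabrodin. Tight bounds for online balanced
partitioning in the generalized learning model. arXiv:2410.17777, 2024.
\bibitem{RW} R.~Rajaraman and O.~Wasim. Improved bounds for online balanced graph
re-partitioning. In \emph{ESA}, 2022.
\bibitem{SSS} P.~Sanders, N.~Sivadasan, and M.~Skutella. Online scheduling with bounded
migration. \emph{Math. Oper. Res.}, 34(2):481--498, 2009.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

\subsection{A Faster Search in Step II}\label{app:time}
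Let $A$ be as in the proof of Lemma~\ref{lem:exchange}. Group the servers outside $A$ by their
old entry and their vector $m_s$. The number of groups is bounded in terms of $\eps$. Keep the
$K$ lightest servers of each closed group and the $K$ heaviest of each open group, or the whole
group if it is smaller.

Suppose that an optimal plan with at most $K$ changes alters a server outside $A$ that was not
kept. Then some kept server of the same group is unchanged. Exchanging the entries of these two
servers gives a plan with equally many changes and no larger weight. By repeating this, we see
that it suffices to search over changes to $A$ and the kept servers. The number of these
candidates is bounded in terms of $\eps$ alone.

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}
Keep all servers closed and omit Step~II. Step~I maintains (I1), and by
Lemma~\ref{lem:mass}(b,c) it costs at most $6J\cdot\OPT/\eps^2$. Replace Step~III by the
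following rule: while a server has load above $2+\eps$, move a piece $x$ labeled $\bot$ from it
to a least loaded server. Such a piece exists by (I1) and Lemma~\ref{lem:labels}(a).

The target has load at most $2$ afterwards. So the move decreases
$\sum_s\max\{0,\mathrm{load}(s)-2\}$ by at least $\min\{|x|,\eps\}\ge\eps|x|$, while Step~I
increases this sum by at most its cost. The total cost is therefore
$O(J/\eps^3)\cdot\OPT=O(\eps^{-5}\log k)\cdot\OPT$. \qed

\end{document}
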